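\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\res{\mathop{\mathrm{res}}\nolimits}
\def\Nm{\mathop{\mathrm{Nm}}\nolimits}
\def\Mon{\mathrm{Mon}}
\def\cK{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Associativity of multiplication kernels\\ with any number of singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontsevich and Odesskii attached a multiplication kernel to second order equations with $n+3$ singular points. They proved its birational associativity for $n=1$, and conjectured both birational and $D$-module associativity for all $n$. We show that the birational conjecture, read literally, fails for every $n\geq 2$. We then prove both kinds of associativity for all $n$ (the second for generic exponents) when the intermediate integration is taken over $Sym^n\A^1$ with its standard volume form. The composition is given by a closed formula which is symmetric in all variables. For $n=1$ we also construct a birational action of the symmetric group on every higher composition.
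\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal description of the problem and of the results}

Fix $n\geq 1$, a polynomial $P(u)=\prod_{i=1}^{n+2}(u-t_i)$ with distinct roots, and exponents $s,k_1,\dots,k_{n+2}$. Put $\alpha=s-\sum k_i$ and $\beta=s+\sum k_i$. For a monic polynomial $X(u)$ of degree $2n+1$ let
\begin{equation}\label{K}
K(X)=\int\prod_i\Big(\frac{q_i^2}{w_i}\Big)^{k_i}\Big(\sum_i q_i\Big)^{\alpha}\Big(\sum_i\frac{w_i}{q_i}\Big)^{\beta}d^{\times}q,\qquad w_i=\frac{X(t_i)}{P'(t_i)^2},
\end{equation}
where $d^\times q$ is the invariant volume form on $\Gm^{n+2}/\Gm$. Up to a constant this is the kernel of Kontsevich and Odesskii \cite[Example 2.4.1]{KO}. Among the roots of $X$, $n+1$ are regarded as inputs and $n$ as outputs.

Let $X_1=\prod_{j=1}^{n+1}(u-x_j)$, $X_2=\prod_{j=n+2}^{2n+2}(u-x_j)$ and $Y=\prod_{j=1}^n(u-y_j)$. Associativity means that
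\begin{equation}\label{comp}
\int K(X_1Y)K(YX_2)\,d\mu(Y)
\end{equation}
is unchanged by the transposition of $x_{n+1}$ and $x_{n+2}$. Equivalently, it depends only on the product $X_1X_2$. For $n=1$, Theorem 2.3.1 of \cite{KO} proves this by a birational change of the integration variables. Conjecture 2.4.1 of \cite{KO} predicts such a change of variables for every $n$, with $d\mu=dy_1\wedge\dots\wedge dy_n$. Conjecture 3.4.1 of \cite{KO} predicts associativity in the sense of cyclic $D$-modules.

The answer depends on $d\mu$. Let $[dY]$ be the wedge product of the differentials of the {\it coefficients} of $Y$, so that $[dY]=\pm\prod_{i<j}(y_i-y_j)\,dy_1\wedge\dots\wedge dy_n$. We prove the following.

{\bf 1.} With ordered variables $y_j$ and $d\mu=dy_1\wedge\dots\wedge dy_n$, the birational conjecture is false for every $n\geq2$ and every position of the points $t_i$ (Theorem 2.5.1).

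{\bf 2.} With $Y\in Sym^n\A^1$ and $d\mu=[dY]$, it is true for every $n$. The whole group $S_{2n+2}$ acts birationally, and the points $t_i$ may collide (Theorem 2.4.1).

{\bf 3.} With $d\mu=[dY]$ and generic exponents, the cyclic $D$-module of (\ref{comp}) is non-zero and $S_{2n+2}$-invariant for every $n$ (Theorem 3.1.1). This is not a consequence of {\bf 2}, see Remark 2.4.1.

{\bf 4.} For $n=1$ and every $N$, the composition of $N$ kernels carries a birational action of $S_{N+2}$ (Theorem 2.3.1). Such an action is asked for in \cite[Section 2.6]{KO}, where it is expected not to exist in general.

Statements {\bf 3} and {\bf 4} are two rigorous forms of one formula. Let $X$ be the monic polynomial whose roots are the $2n+N$ external variables of a chain of $N$ kernels. Informally, the composition of the chain is a constant multiple of
\begin{equation}\label{main}
\prod_iX(t_i)^{-k_i}\int\prod_i a(t_i)^{2k_i}\,\big(\res_{PW}(X/a)\big)^{\beta}\,\frac{[dW]\,[da]}{\Nm_{PW}(a)}.
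\end{equation}
Here $W$ and $a$ are monic polynomials of degrees $N-1$ and $n+N$. The symbol $\res_c(f)$ denotes the sum of the residues of $f\,du/c$ at the roots of $c$, and $\Nm_c(f)$ is the product of the values of $f$ at these roots. For $N=1$ this is (\ref{K}). Thus each further kernel adds one singular point, a root of $W$, over whose position we integrate.

\subsection{Relations to other work}

The kernel for four points with unipotent monodromy was found by Kontsevich \cite{K}. Golyshev, Mellit, Rubtsov and van Straten \cite{GMRS} interpret such kernels as non-abelian versions of Abel's theorem. Gaiur, Rubtsov and van Straten \cite{GRS} give multiple product formulas for higher Bessel functions. Belmans, Galkin and Mukhopadhyay \cite{BGM} study a degenerate kernel under the name of graph potentials. The explicit kernels for second and higher order equations in these papers have one output.

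For any number of points there is also a kernel on the moduli space of parabolic bundles, due to Gaiotto \cite{G} and studied by Klyuev and Raman \cite{KR}. It is different from the kernel (\ref{K}), which is written in separated variables. We know of no earlier result on the two conjectures for $n\geq 2$.

Several ingredients below are classical. The Vandermonde factor is the usual measure in the separation of variables for the Gaudin model \cite{Sk}. Formula (\ref{main}) was suggested by the Petersson formula: (\ref{K}) is analogous to a Kloosterman sum modulo $P$, and in (\ref{main}) the modulus runs over multiples of $P$. Our continued fractions are interpolation fractions of type $R_I$ \cite{IM}. The treatment of Euler integrals as modules over shifts of the exponents follows Loeser and Sabbah \cite{LS}.

\subsection{Plan of the paper}

Section 2 contains the birational statements. In Section 2.2 we describe the integral (\ref{main}) by continued fractions, in Sections 2.3 and 2.4 we prove {\bf 4} and {\bf 2}, and in Section 2.5 we prove {\bf 1}.

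In Section 3 we prove {\bf 3}. For two kernels we show that the composition and (\ref{main}) satisfy exactly the same differential equations. For longer chains we prove only that the composition satisfies all the equations of (\ref{main}).

We do not construct kernels of higher rank. In Section 4 we show that the hypothesis underlying the construction proposed in \cite[Section 4.3]{KO} fails for a family of third order operators.

\section{Associativity of birational type}

\subsection{Formulation of the problem}

In Sections 2.1--2.4, $P$ is any monic polynomial of degree $n+2$ over a field $\Bbbk$ of characteristic zero. Multiple roots are allowed. Volume forms are taken up to sign.

Let $\Mon_d=Sym^d\A^1$ be the affine space of monic polynomials $f$ of degree $d$, with the volume form $[df]$. For a monic polynomial $c$ let $R_c$ be the algebra of polynomials modulo $c$. Then $\Nm_c$ is the norm of $R_c$, and $\res_c(f)$ is the coefficient of $u^{\deg c-1}$ in the remainder of $f$. We omit the index when $c=P$.

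For $b\in R$ let $db$ be the wedge product of the differentials of its $n+2$ coefficients. The form $db/\Nm(b)$ on the group $R^\times$ is invariant. Its contraction with the Euler vector field is an invariant form $d^\times b$ on $R^\times/\Gm$. On $\Mon_{n+1}=\{\res b=1\}$ we have $d^\times b=[db]/\Nm(b)$.

When the roots of $P$ are distinct, the substitution $q_i=a(t_i)/P'(t_i)$ turns (\ref{K}) into a constant multiple of
$$\prod_iX(t_i)^{-k_i}\int_{a\in\Mon_{n+1}}\chi\big(a,\res(X/a)\big)\,d^\times a,\qquad \chi(C,c)=c^{\beta}\prod_iC(t_i)^{2k_i}.$$
Here $\chi$ is a generic character of the group $A=R^\times\times\Gm$. For multiple roots $A$ has additive factors, and its characters contain exponentials.

As in \cite[Section 2.1]{KO}, we encode an integral by a triple $(Z,\rho,vol)$. It consists of a variety $Z$ over the field $L$ of rational functions in the external variables, a map $\rho:Z\to A$, and a volume form. Two triples are {\it equivalent}, written $\sim$, if a birational map identifies both $\rho$ and $vol$. In a product of triples the maps $\rho$ are multiplied in $A$.

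Let $N\geq2$, $L=\Bbbk(x_1,\dots,x_{2n+N})$ and
$$X=\prod_j(u-x_j)=X_1X_2\cdots X_N,$$
where the $X_j$ are monic, $\deg X_1=\deg X_N=n+1$, and the other factors are linear. Put $Y_0=Y_N=1$. The composition of the kernels $K(Y_{j-1}X_jY_j)$, $j=1,\dots,N$, is the triple $Z_N$ with coordinates $a_1,\dots,a_N\in\Mon_{n+1}$ and $Y_1,\dots,Y_{N-1}\in\Mon_n$, and with
\begin{equation}\label{Z}
\rho=\Big(\frac{a_1\cdots a_N}{Y_1\cdots Y_{N-1}},\ \prod_{j=1}^N\res\frac{Y_{j-1}X_jY_j}{a_j}\Big),\qquad vol=\prod_{j=1}^Nd^\times a_j\prod_{j=1}^{N-1}[dY_j].
\end{equation}
We have left out the factor $\prod_iX(t_i)^{-k_i}$, which is symmetric and contains no integration variables.

{\bf Definition 2.1.1.} A triple is {\it covariant} if it is equivalent to a triple defined over the field generated by the coefficients of $X$.

For a covariant triple, the permutations of the $x_j$ lift to an action of $S_{2n+N}$ by birational maps preserving $\rho$ and $vol$. For $N=2$ the lift of the transposition of $x_{n+1}$ and $x_{n+2}$ is the change of variables required for associativity. It does not depend on the exponents.

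\subsection{A symmetric integral and continued fractions}

Let $V_N$ be the affine variety of solutions of the congruence
$$a\hat a\equiv X\pmod{PW},$$
where $W\in\Mon_{N-1}$, $a\in\Mon_{n+N}$ is coprime to $P$, and $\hat a$ has degree exactly $n+N$. Put
$$\rho=(a\bmod P,\ \res_{PW}\hat a),\qquad vol=\frac{[dW][da]}{\Nm_{PW}(a)}.$$
This triple encodes (\ref{main}), and it depends only on $X$.

{\bf Lemma 2.2.1.} The variety $V_N$ is smooth and irreducible, and $vol$ is regular on it.

{\bf Proof.} Write $a\hat a-X=PW\tilde W$ at a point of $V_N$. The differential of the defining equations is
$$\hat a\,\delta a+a\,\delta\hat a-P\tilde W\,\delta W\in R_{PW}.$$
The first two terms fill the ideal $(a,\hat a)$; the missing direction $\delta a=a$ is supplied by $\delta\hat a=\hat a$. The quotient by this ideal is $R_g$, where $g=\gcd(a,\hat a,W)$. Since $X$ has no multiple roots, $g$ is coprime to $P\tilde W$. Since $\deg g\leq\deg W$, the last term maps onto $R_g$. Hence $V_N$ is a smooth complete intersection of dimension $n+2N-1$. Its Poincar\'e residue form is $vol$.

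The locus where $a$ and $W$ are coprime is open in the space of pairs $(W,a)$. Since $\gcd(a,W)$ divides $X$, the locus where it has degree $r$ has dimension at most $n+2N-1-r$. So $V_N$ is irreducible. $\square$

{\bf Example 2.2.1.} For $C\in R^\times$ put $D=X/C\in R$, and represent both by polynomials of degree at most $n+1$. For $N=2$ we have
\begin{equation}\label{B}
CD-X=PB,\qquad \deg B\leq n.
\end{equation}
Over the point $(C,c)\in A$ we must have $a=P+C$ and $\hat a=cP+D$. Writing $W=u-w$, we see that $V_2$ is the hypersurface in $A\times\A^1$ given by
\begin{equation}\label{V2}
c\,\big(P(w)+C(w)\big)+D(w)+B(w)=0.
\end{equation}

We now introduce coordinates on $V_N$ which depend on the factorization of $X$. Take $Q_1\in\Mon_{n+1}$, $Q_2,\dots,Q_N\in\Mon_1$ and $\kappa_1,\dots,\kappa_{N-1}\in\Gm$. Define elements of $R$ by
\begin{equation}\label{cf}
b_1=Q_1,\qquad b_{j+1}=Q_{j+1}-\kappa_jX_j/b_j.
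\end{equation}
Let $T_N$ be the open set where all $b_j$ are invertible and $\res(X_N/b_N)\neq0$. Put
\begin{equation}\label{T}
\rho=\Big(b_1\cdots b_N,\ \frac{\res(X_N/b_N)}{\kappa_1\cdots\kappa_{N-1}}\Big),\qquad vol=\prod_{j=1}^N\frac{[dQ_j]}{\Nm(b_j)}\prod_{j=1}^{N-1}\frac{d\kappa_j}{\kappa_j}.
\end{equation}

{\bf Lemma 2.2.2.} There is a birational morphism $T_N\to V_N$ compatible with $\rho$ and $vol$.

{\bf Proof.} Put $W_N=1$, $W_{N-1}=Q_N$ and
\begin{equation}\label{eu}
W_{j-1}=Q_jW_j-\kappa_jX_jW_{j+1},\qquad j=N-1,\dots,1.
\end{equation}
Then $W_j\in\Mon_{N-j}$ for $j\geq1$, and $W_0\in\Mon_{n+N}$. Set $a=W_0$ and $W=W_1$. We have
$$\begin{pmatrix}Q_1&-\kappa_1X_1\\1&0\end{pmatrix}\cdots\begin{pmatrix}Q_{N-1}&-\kappa_{N-1}X_{N-1}\\1&0\end{pmatrix}\begin{pmatrix}Q_N&1\\1&0\end{pmatrix}=\begin{pmatrix}a&\xi\\W&\eta\end{pmatrix}$$
for some polynomials $\xi,\eta$ with $\deg\eta=N-2$. Computing the first row from left to right and using (\ref{cf}), we find $a\equiv b_1\cdots b_N$ and $\xi\equiv b_1\cdots b_{N-1}$ modulo $P$. Taking determinants gives $X_N(\xi W-a\eta)=\kappa X$, where $\kappa=\prod\kappa_j$.

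Let $g$ be the polynomial of degree $n+1$ representing $X_N/b_N$, and put
$$\hat a=(Wg-X_N\eta)/\kappa.$$
Then $\kappa(a\hat a-X)=W(ag-X_N\xi)$ is divisible by $PW$. The coefficient of $u^{n+N}$ in $\hat a$ is $\res(X_N/b_N)/\kappa$. So we have a morphism compatible with $\rho$.

Fix a generic $W_j$, where $1\le j<N$. The polynomial $r=\kappa_jW_{j+1}$ is a generic element of $R_{W_j}$. By (\ref{eu}), the map $(Q_j,r)\mapsto W_{j-1}$ is affine. Dividing $W_{j-1}$ by $W_j$ with remainder, we see that its determinant is $\pm\Nm_{W_j}(X_j)\neq0$. Hence each step of (\ref{eu}) can be inverted, and the morphism is birational.

Moreover, $\Nm_{W_j}(W_{j-1})=\pm\Nm_{W_j}(X_j)\Nm_{W_j}(r)$ and $\Nm_{W_j}(W_{j+1})=\pm\Nm_{W_{j+1}}(W_j)$. Therefore
$$\frac{[dW_{j-1}][dW_j]}{\Nm_{W_j}(W_{j-1})}=\pm[dQ_j]\,\frac{d\kappa_j}{\kappa_j}\,\frac{[dW_j][dW_{j+1}]}{\Nm_{W_{j+1}}(W_j)}.$$
For $j=N-1$ the last fraction is $[dQ_N]$. Iterating and dividing by $\Nm(a)=\prod\Nm(b_j)$, we obtain the equality of volume forms. $\square$

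\subsection{The case of 4 singular points: all higher compositions}

Let $n=1$. Up to a gauge factor and a change of coordinates, our kernel is then the one in Theorem 2.3.1 of \cite{KO}; see the proof of Theorem 3.3.2 there. Let $E$ be the triple of the Euler beta integral:
$$v\in\A^1\setminus\{0,1\},\qquad \rho=\big(v^{-1},\,v(1-v)\big),\qquad vol=dv.$$

{\bf Theorem 2.3.1.} For $n=1$ and every $N\geq2$ we have $Z_N\sim V_N\times E^{N-1}$. In particular $Z_N$ is covariant, and $S_{N+2}$ acts on it.

{\bf Proof.} By Lemma 2.2.2 we may replace $V_N$ by $T_N$. Start with a generic point of $Z_N$ and put $b_1=Q_1=a_1$, $v_0=1$. Suppose that $b_j$ is defined. The elements $1,u,X_j/b_j$ form a basis of the three-dimensional algebra $R$. So there are unique scalars $v_j,\kappa_j$ and a unique $Q_{j+1}\in\Mon_1$ with
$$b_{j+1}:=v_ja_{j+1}/Y_j=Q_{j+1}-\kappa_jX_j/b_j.$$
Multiplying by $Y_j$ and applying $\res$, we get
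\begin{equation}\label{v}
v_j=1-\kappa_j\res(X_jY_j/b_j).
\end{equation}
This is linear in the root of $Y_j$, with slope $\kappa_j\res(X_j/b_j)$. Hence $(Y_j,a_{j+1})\mapsto(Q_{j+1},\kappa_j,v_j)$ is birational for fixed $b_j$.

For fixed $b_j$ and $Y_j$, the invariance of $d^\times$ gives
$$d^\times a_{j+1}=d^\times b_{j+1}=\pm\det(1,u,X_j/b_j)\,\frac{[dQ_{j+1}]\,d\kappa_j}{\Nm(b_{j+1})}.$$
The determinant equals $\res(X_j/b_j)$. Together with (\ref{v}) this yields
$$[dY_j]\,d^\times a_{j+1}=\pm dv_j\,\frac{[dQ_{j+1}]}{\Nm(b_{j+1})}\,\frac{d\kappa_j}{\kappa_j},$$
so the volume forms agree.

The first component of $\rho$ in (\ref{Z}) is $\prod b_j/\prod v_j$. The $j$-th factor of the second component is $v_{j-1}\res(X_jY_j/b_j)$. By (\ref{v}), the product of these factors is
$$\res(X_N/b_N)\prod_{j<N}\frac{v_j(1-v_j)}{\kappa_j}.$$
These are the components of $\rho$ on $T_N\times E^{N-1}$. $\square$

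{\bf Example 2.3.1.} By (\ref{V2}), the fiber of $Z_2$ over a generic point $(C,c)\in A$ is birational to the plane cubic
$$c\,\big(P(w)+vC(w)\big)+(1-v)\big(D(w)+vB(w)\big)=0.$$
Its equation involves only $X$. This explains the equality of $j$-invariants found by computation in \cite{KO}.

{\bf Remark 2.3.1.} In \cite[Section 2.6]{KO} the covariance problem is illustrated by a degenerate kernel, whose flips do not satisfy the pentagon relation. The symmetric group acts in that example too. The composition is given by
$$\rho=\sum_{j=1}^Nf(y_{j-1},x_j,y_j),\qquad vol=\prod_{j=1}^{N-1}\frac{dy_j}{y_j},\qquad f(x,y,z)=xyz+\frac{x}{yz}+\frac{y}{xz}+\frac{z}{xy}.$$
Let $\sigma_0$ exchange $y_0,x_1$, and let $\sigma_N$ exchange $x_N,y_N$. For $0<j<N$ let $\sigma_j$ be the flip: it exchanges $x_j,x_{j+1}$ and rescales $y_j$ so as to preserve $I_j=y_j(y_{j-1}x_j+x_{j+1}y_{j+1})$.

Only the Coxeter relations are needed. Non-adjacent generators commute. Since $\sigma_0$ preserves $I_1$, we have $(\sigma_0\sigma_1)^3=1$, and likewise at the other end. The equation defining a flip is the Hirota (lattice modified KdV) equation. The remaining braid relations express its consistency around a cube \cite{ABS}.

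\subsection{The case of more than 4 singular points}

{\bf Theorem 2.4.1.} For every $n\geq1$ and every $P$, the triple $Z_2$ is covariant. In particular, the kernel (\ref{K}) is birationally associative on $Sym^n\A^1$.

{\bf Proof.} By Theorem 2.3.1 we may assume $n\geq2$. Write $Y=Y_1$ and introduce $C,\xi,\eta\in R^\times$ by
$$a_1=\xi,\qquad a_2=C\eta,\qquad Y=\xi\eta.$$
This substitution is an automorphism of the group $(R^\times)^3$ preserving the invariant volume up to sign. Put
$$\ell_1=\res\xi,\quad \ell_2=\res(X_2\xi/C),\quad m_1=\res(C\eta),\quad m_2=\res(X_1\eta).$$
Then $\rho=(C,\ell_2m_2)$, and $Z_2$ is given by the four equations
\begin{equation}\label{four}
\ell_1=1,\qquad m_1=1,\qquad \res(\xi\eta)=0,\qquad \res(u\xi\eta)=1.
\end{equation}
The form $vol$ is the quotient of $dC\,d\xi\,d\eta/\Nm(C)$ by the differentials of these equations.

Fix a generic $C$ and define $D,B$ by (\ref{B}). The coefficient of $u^n$ in $B$ is $\delta=\res C\,\res D-1$. It is not identically zero, as one sees by taking $C=1$. It is also the determinant of the values of the functionals $\ell_1,\ell_2$ on the vectors $C,X_1$. Hence $R=R_0\oplus\langle C,X_1\rangle$, where $R_0=\ker\ell_1\cap\ker\ell_2$.

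Represent $\xi$ and $\xi'=X_2\xi/C$ by polynomials of degree at most $n+1$. Define a linear map $z:R\to R_B$ by
$$z(\xi)=\frac{X_2\xi-C\xi'}{P}\bmod B.$$
The fraction is a polynomial of degree at most $n$. It equals $0$ for $\xi=C$ and $-B$ for $\xi=X_1$. Since $C$ and $X_2$ are coprime, it vanishes only on the scalar multiples of $C$. So $\ker z=\langle C,X_1\rangle$, and $z$ identifies $R_0$ with $R_B$. Multiplication by $u$ in $R$ replaces $\xi,\xi'$ by $u\xi-\ell_1P$, $u\xi'-\ell_2P$. Therefore
$$z(u\xi)=uz(\xi)-e,\qquad e=\ell_1X_2-\ell_2C.$$

Let $\zeta\in R_B^*$ be the restriction of the functional $f\mapsto\res(f\eta)$ to $R_0\cong R_B$. Then $(\ell_1,\ell_2,z)$ are coordinates of $\xi$, and $(m_1,m_2,\zeta)$ are coordinates of $\eta$. The pairing $\res(\xi\eta)$ has determinant $\pm1$ in the monomial basis, so
$$d\xi\,d\eta=\pm\delta^{-1}d\ell_1\,d\ell_2\,dm_1\,dm_2\,dz\,d\zeta,$$
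where $dz\,d\zeta$ is the canonical volume form on $R_B\times R_B^*$. The last two equations in (\ref{four}) become $\zeta(z)=h_1$ and $\zeta(uz-e)=h_2$, with $h_1,h_2$ independent of $\zeta$.

Since $C$ and $X_2$ are coprime, $e$ is invertible in $R_B$ for generic $\ell_2$. Replace $(z,\zeta)$ by $(e^{-1}z,\ \zeta(e\,\cdot))$. This preserves $dz\,d\zeta$ and turns the equations into $\zeta(z)=h_1$, $\zeta(uz-1)=h_2$. As $n\geq2$, the vectors $z$ and $uz-1$ are independent for generic $z$, for instance for $z=1$. Hence a translation of $\zeta$, depending rationally on the other variables, makes $h_1=h_2=0$.

We have shown that $Z_2$ is equivalent to the variety of all $(C,\ell_2,m_2,z,\zeta)$ such that $z$ and $uz-1$ are independent and annihilated by $\zeta$, with
\begin{equation}\label{model}
\rho=(C,\ell_2m_2),\qquad vol=\frac{dC}{\delta\Nm(C)}\,d\ell_2\,dm_2\,\frac{dz\,d\zeta}{d\big(\zeta(z)\big)\wedge d\big(\zeta(uz-1)\big)}.
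\end{equation}
The external variables enter only through $B$, hence only through $X$. $\square$

{\bf Remark 2.4.1.} For $n\geq2$ the integrand of (\ref{model}) has the exact factor $(\ell_2m_2)^\beta d\ell_2\,dm_2$. So its cohomology class vanishes on a small enough open subset of $Z_2$, and a birational equivalence alone does not imply an equality of integrals. In Section 3 we integrate over the auxiliary variables first and over $Y$ afterwards. The resulting class is not zero.

\subsection{Ordered variables}

Let $\Bbbk=\C$ and let the roots of $P$ be distinct. Denote the integrand of (\ref{K}) by $\omega$. Put $\sigma_+=\sum q_i$, $\sigma_-=\sum w_i/q_i$ and $\theta_i=w_i\partial/\partial w_i$. Then
\begin{equation}\label{FC}
\sum_i\theta_i\,\omega=s\,\omega,\qquad w_i^{-1}(\theta_i^2-k_i^2)\,\omega\equiv\frac{\alpha\beta}{\sigma_+\sigma_-}\,\omega\quad\text{modulo exact forms}.
\end{equation}
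Indeed, $(\theta_i+k_i)\omega=\beta w_i(q_i\sigma_-)^{-1}\omega$. Modulo exact forms we may replace $\theta_i-k_i$ by $\theta_i+q_i\partial/\partial q_i-k_i$, and this operator multiplies the last expression by $\alpha q_i/\sigma_+$.

Normalize $t_{n+1}=0$ and $t_{n+2}=1$, as in \cite{KO}. In the notation of (\ref{comp}) let
$$\Omega=\omega(X_1Y;q)\wedge\omega(YX_2;q')\wedge dy_1\wedge\dots\wedge dy_n.$$
Let $\tilde\Omega$ be the same form with $x_{n+1}$ and $x_{n+2}$ exchanged.

{\bf Theorem 2.5.1.} Let $n\geq2$. No birational change of the variables $(y,q,q')$, algebraic in the $x_j$ and independent of the exponents,\footnote{Independence of the exponents is part of the definition of a kernel of birational type \cite[Definition 1.1.1]{KO}.} transforms $\Omega$ into $\pm\tilde\Omega$.

{\bf Proof.} Suppose that such a change of variables exists. Take $k_i=0$ and $s=-p$, where $p$ is a positive integer, so that both forms are rational. We find a differential equation for $\tilde\Omega$ and test it on a residue of $\Omega$.

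{\bf 1.} Let $I=\{1,\dots,n,n+2\}$ and $X_I=\prod_{j\in I}(u-x_j)$. Following \cite[Section 3.4]{KO}, put
$$D_x=\partial_xP(x)\partial_x-s(s+n+1)x^n,\qquad \Lambda=\sum_{j\in I}\frac{D_{x_j}}{X_I'(x_j)}.$$
The variables $x_j$, $j\in I$, enter $\tilde\Omega$ only through $w_i=X_I(t_i)Y(t_i)/P'(t_i)^2$. Thus $\partial_{x_j}$ acts on it as $\sum_i\theta_i/(x_j-t_i)$. Since $\sum\theta_i=s$, the operator $D_{x_j}$ acts as $\sum_iP'(t_i)\theta_i^2/(x_j-t_i)$ plus a polynomial in $x_j$ of degree less than $n$, the same for all $j$. The divided difference kills this polynomial, so $\Lambda$ acts as
$$-\sum_i\frac{P'(t_i)}{X_I(t_i)}\,\theta_i^2=-\sum_i\frac{Y(t_i)}{P'(t_i)}\,w_i^{-1}\theta_i^2.$$
We have $\sum_iY(t_i)/P'(t_i)=0$, so $\Lambda\tilde\Omega$ is exact by (\ref{FC}).

Differentiation with respect to parameters acts on rational top forms modulo exact ones independently of the choice of coordinates. Hence $\Lambda\Omega$ is the differential of a rational form. Taking a trace, we may assume that this form is rational in the $x_j$ as well.

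{\bf 2.} Put $t=t_n$ and $h(u)=\prod_{j<n}(u-t_j)$, so that $P=u(u-1)(u-t)h$. Choose a base point at which
$$x_j=t_j\ (j<n),\qquad x_n=x_{n+2}=t,\qquad x_{n+1}=1,$$
and $x_{n+3},\dots,x_{2n+2}$ are the roots of $uh(u)$. There $X_1=P/u$ and $X_2=P/(u-1)$. Use the charts $q_{n+1}=1$ and $q'_{n+2}=1$.

Expand a rational top form as an iterated Laurent series in the deviations $\epsilon_j$ of the $x_j$ from the base point. To each coefficient apply the iterated residue at $q=q'=y=0$. This operation commutes with $\Lambda$ and kills exact forms. It takes $\Omega$ to a power series $G(\epsilon)$, and $\Lambda G=0$.

Multiply this equation by $x_n-x_{n+2}$ and evaluate at the base point. Only the terms $j=n$ and $j=n+2$ survive. Since $P(t)=0$ and $P'(t)\neq0$, we obtain
\begin{equation}\label{test}
\partial_{x_n}G=\partial_{x_{n+2}}G\quad\text{at }\epsilon=0.
\end{equation}

{\bf 3.} Now let $w_i,w_i'$ be the arguments of the two kernels in $\Omega$. The $w_i$ with $i\ne n+1$ and the $w'_i$ with $i\ne n+2$ vanish at the base point. Taking the residues in $q,q'$, we find modulo terms of second order in $\epsilon$
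$$G=\mathop{\mathrm{Res}}_{y=0}\ (w_{n+1}w'_{n+2})^{-p}\Big(1+p^2\sum_{i\neq n+1}\frac{w_i}{w_{n+1}}+p^2\sum_{i\neq n+2}\frac{w'_i}{w'_{n+2}}\Big)dy_1\cdots dy_n.$$
Each term is a product of $n$ one-dimensional residues with the weight $y^{-p}(1-y)^{-p}$. The residue of the weight is $\binom{2p-2}{p-1}\neq0$. Inserting either $1/y$ or $1/(1-y)$ multiplies it by $\tau=2-1/p$. So the insertions
$$\frac{Y(t)}{Y(0)}=\prod_j\Big(1-\frac t{y_j}\Big),\qquad \frac{Y(t)}{Y(1)}=\prod_j\Big(1-\frac{1-t}{1-y_j}\Big)$$
produce the factors $(1-\tau t)^n$ and $(1-\tau(1-t))^n$. When only $x_n$ and $x_{n+2}$ move, we have $X_1=(u-x_n)(u-1)h$ and $X_2=(u-x_{n+2})uh$. This gives, at $\epsilon=0$,
$$\partial_{x_n}\log G=-\frac pt+\frac{p^2h(0)(1-\tau t)^n}{t(1-t)h(t)},\qquad \partial_{x_{n+2}}\log G=\frac p{1-t}-\frac{p^2h(1)(1-\tau(1-t))^n}{t(1-t)h(t)}.$$
Thus (\ref{test}) becomes
\begin{equation}\label{false}
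h(0)(1-\tau t)^n+h(1)\big(1-\tau(1-t)\big)^n=(2-\tau)h(t).
\end{equation}
It holds for infinitely many $\tau$, hence identically. (For $n=1$ it is true, in agreement with Theorem 2.3.1.)

For $n\geq3$ the coefficients of $\tau^2$ and $\tau^3$ give $t=1/2$. For $n=2$ the polynomial $h$ is linear, and the value at $\tau=0$ gives $t=1/2$ again. Then (\ref{false}) reads
$$\big(h(0)+h(1)\big)(1-\tau/2)^n=2h(t)(1-\tau/2).$$
This is impossible, because $n\geq2$ and $h(t)\neq0$. $\square$

\section{Associativity of {\it D}-module type}

\subsection{General setup}

In this section $\Bbbk=\C$, the roots of $P$ are distinct, and the exponents are independent variables. Put $F=\C(s,k_1,\dots,k_{n+2})$. Let $\cD$ be the ring of differential operators in the external variables with coefficients in $F(x)$.

Let $\cK$ be the cyclic module, over rational functions, defined by the equations of \cite[Theorem 3.4.1]{KO}.\footnote{The first order equations there have to be read with $n+2$ variables, as in the case $n=1$ of \cite[Section 3.3]{KO}.} These equations say that its generator $K$ is a function of the $w_i$, that it is homogeneous of degree $s$, and that $w_i^{-1}(\theta_i^2-k_i^2)K$ does not depend on $i$; compare (\ref{FC}). This is the Lauricella system $F_C$ in $n+1$ variables. We use two standard facts about it.

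First, for generic exponents $\cK$ is isomorphic to the top twisted de Rham cohomology of the Euler integral (\ref{K}), with $K$ corresponding to the class of $\omega$. This is the Gelfand--Kapranov--Zelevinsky theorem on non-resonant Euler integrals \cite[Theorem 2.10]{GKZ}; see also \cite{Go}. Second, the system has the series solution
\begin{equation}\label{series}
w_{n+2}^s\prod_{i\leq n+1}(w_i/w_{n+2})^{k_i}\cdot(1+\dots),
\end{equation}
where the last factor is a power series in the ratios $w_i/w_{n+2}$.

Let $\cK_j$ be the pullback of $\cK$ under the substitution of $Y_{j-1}X_jY_j$, with generator $K_j$. Form the tensor product $\cK_1\otimes\dots\otimes\cK_N$ over the field $F(x,Y_1,\dots,Y_{N-1})$. Let $\cH_N$ be its quotient by the images of the derivatives in the coefficients of the $Y_j$. Let $I_N\subset\cD$ be the annihilator of the class of $K_1\otimes\dots\otimes K_N$ in $\cH_N$.

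For $N=2$ the module $\cK_j$ is generated from $K_j$ by derivatives in the roots of $X_j$ alone, so $K_1\otimes K_2$ generates $\cK_1\otimes\cK_2$. Hence $I_2$ is exactly the ideal assigned to (\ref{comp}), with $d\mu=[dY]$, by the product and direct image of \cite[Section 2.7]{KO}.

Let $U$ be a smooth affine variety over $F(x)$. Let $\Phi$ be a formal product of powers of invertible functions and of the exponential of a regular function. Denote by $H(U,\Phi)$ the space of regular top forms on $U$ modulo the image of $d+d\log\Phi$. It is a $\cD$-module of finite dimension over $F(x)$. For a triple we write $H(U)=H(U,\chi(\rho))$, and we include the factor $\prod X(t_i)^{-k_i}$ in the action of $\cD$.

Let $J_N\subset\cD$ be the annihilator of the class of $vol$ in $H(V_N)$. This is the system of differential equations of the integral (\ref{main}). By construction it is holonomic and invariant under $S_{2n+N}$.

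{\bf Theorem 3.1.1.} For all $n\geq1$ and $N\geq2$ we have $J_N\subset I_N$. Moreover,
$$I_2=J_2\neq\cD.$$
In particular $I_2$ is invariant under $S_{2n+2}$, so $\cK$ defines an associative generalized product.

The proof uses {\it shifts}. Each of the exponents $2k_1,\dots,2k_{n+2},\beta$ corresponds to a coordinate on the torus $A$. Its shift increases this exponent by one in the coefficients of a form, and multiplies the form by that coordinate. Shifts are semilinear automorphisms of $H(U)$.

By the first fact above, $\cH_N$ is the top twisted cohomology of $Z_N$ localized at the generic point of the variables $Y_j$. So shifts act on $\cH_N$ too.

\subsection{Integration over the intermediate variables}

Let $\ell,\ell'$ be affine functions of $Y\in\A^n$ whose coefficients are regular on $U$. Let $\lambda:U\times\Gm^2\to\A^{n+1}$ be the map given by the coefficients of $\nu\ell+\kappa\ell'$, where $(\nu,\kappa)\in\Gm^2$. Let $\Gamma\subset U\times\Gm^2$ be the locus where $\nu\ell+\kappa\ell'=1$ identically in $Y$.

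{\bf Lemma 3.2.1.} If $\lambda$ is a submersion, there is an isomorphism of $\cD$-modules
$$H\big((U\times\A^n)\setminus\{\ell\ell'=0\},\ \Phi\,\ell^\alpha\ell'^{\,\beta}\big)\cong H\big(\Gamma,\ \Phi\,\nu^{-\alpha}\kappa^{-\beta}\big).$$
Up to factors in $F^\times$, it commutes with shifts and takes $\varphi\,[dY]$ to $\varphi\,\frac{d\nu}{\nu}\frac{d\kappa}{\kappa}\big/d\lambda$ for each top form $\varphi$ on $U$.

{\bf Proof.} We use the algebraic forms of the gamma integral and of Fourier inversion. Let $f$ be a regular function on a smooth affine variety $U'$, and let $\gamma\notin\Z$. Then
\begin{equation}\label{gamma}
H(U'\times\Gm,\ \Phi\,\nu^{-\gamma}e^{\nu f})\cong H(U'\setminus\{f=0\},\ \Phi f^\gamma).
\end{equation}
Indeed, integration by parts in $\nu$ imposes the relations $fe_{r+1}=(\gamma-r)e_r$ on the forms $e_r=\nu^rd\nu/\nu$. The quotient is $\cO(U')[1/f]$, with
$$e_r\mapsto\frac{\Gamma(\gamma+1)}{\Gamma(\gamma-r+1)}\,f^{-r}.$$
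This identification respects derivatives. It commutes with the shift of $\gamma$ up to the factor $\gamma+1$.

Next suppose that $df\ne0$ along $\{f=0\}$. Then
\begin{equation}\label{delta}
H(U'\times\A^1,\ \Phi\,e^{yf})\cong H(\{f=0\},\ \Phi),\qquad \varphi\,dy\mapsto\varphi/df.
\end{equation}
Indeed, the cokernel of $\partial_y+f$ on $\cO(U')[y]$ is $\cO(U')[1/f]/\cO(U')$, with $1\mapsto1/f$. The residue map identifies the top de Rham cohomology of this module with that of the hypersurface.

Apply (\ref{gamma}) to $\ell$ and to $\ell'$. We obtain the variety $U\times\A^n\times\Gm^2$ with the factor $\Phi\,\nu^{-\alpha}\kappa^{-\beta}e^{\nu\ell+\kappa\ell'}$. Apply (\ref{delta}) to the $n$ coordinates of $Y$. We obtain the smooth variety $\Gamma'$ on which $\nu\ell+\kappa\ell'$ is a constant $\mu$, with the factor $\Phi\,\nu^{-\alpha}\kappa^{-\beta}e^{\mu}$.

The variety $\Gamma'$ is stable under scaling of $(\nu,\kappa)$, so it is a product $\Gamma''\times\Gm$ with coordinate $\nu$ on the second factor. Apply (\ref{gamma}) with $f=\mu/\nu$ and $\gamma=\alpha+\beta$. On a form homogeneous in $\nu$ this amounts, up to a factor in $F^\times$, to dividing by $d\mu$ and setting $\mu=1$. The locus $\mu=1$ is $\Gamma$. $\square$

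{\bf Proposition 3.2.1.} There is a homomorphism of $\cD$-modules $\Psi_N:H(V_N)\to\cH_N$ which takes the class of $vol$ to the class of $K_1\otimes\dots\otimes K_N$. It commutes with shifts up to factors in $F^\times$.

{\bf Proof.} On $Z_N$ put $b_1=a_1$. For $j\geq1$ let $b_{j+1}$ be the class of $a_{j+1}/Y_j$ in $R^\times/\Gm$, normalized by $b_{j+1}(t_1)=1$. Put
$$\ell_j=\res(Y_jb_{j+1}),\qquad \ell'_j=\res(X_jY_j/b_j).$$
Then $a_{j+1}=Y_jb_{j+1}/\ell_j$, and (\ref{Z}) becomes
$$\chi(\rho)=\prod_{i,j}b_j(t_i)^{2k_i}\prod_{j=1}^{N-1}\ell_j^{\,\alpha}\prod_{j=1}^N\ell_j'^{\,\beta},\qquad vol=\prod_jd^\times b_j\prod_j[dY_j].$$
These expressions make sense on the affine variety $U_N$ where the $b_j$ are invertible and the $\ell_j,\ell'_j$ do not vanish. Here the $Y_j$ are not required to be coprime to $P$. Restriction to the generic point of the $Y_j$ gives a map $H(U_N)\to\cH_N$.

Apply Lemma 3.2.1 to $Y_1,\dots,Y_{N-1}$ in turn. At the $j$-th step
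$$\nu\ell_j+\kappa_j\ell_j'=\res(Y_jQ_{j+1}),\qquad Q_{j+1}:=\nu b_{j+1}+\kappa_jX_j/b_j.$$
The map $\lambda$ is a submersion, because $\nu b_{j+1}$ varies in an open subset of $R$. The identity $\res(Y_jQ_{j+1})=1$ holds for all $Y_j\in\Mon_n$ if and only if $Q_{j+1}\in\Mon_1$.

The remaining factors of $\chi(\rho)$ are homogeneous in $b_{j+1}$ of degree $2\sum k_i-\beta=-\alpha$. Hence renaming $\nu b_{j+1}$ as $b_{j+1}$ absorbs $\nu^{-\alpha}$. It gives the recursion (\ref{cf}) and the factor $\kappa_j^{-\beta}$. The form $d^\times b_{j+1}[dY_j]$ is replaced by
$$\frac{[dQ_{j+1}]}{\Nm(b_{j+1})}\,\frac{d\kappa_j}{\kappa_j}.$$
After the last step we have the triple (\ref{T}). Using the morphism of Lemma 2.2.2, we define $\Psi_N$ as a suitable constant multiple of the composition
$$H(V_N)\to H(T_N)\cong H(U_N)\to\cH_N.\qquad\square$$

\subsection{Injectivity for two kernels}

{\bf Lemma 3.3.1.} An $F(x)$-subspace of $H(V_2)$ which is stable under all shifts and their inverses is either zero or the whole space.

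{\bf Proof.} By (\ref{V2}), the map $\rho:V_2\to A$ is finite of degree $n+2$. Its fiber consists of the roots of the monic polynomial $P+C+c^{-1}(D+B)$. At $c^{-1}=0$ this specializes to $P+C$, which is the generic monic polynomial of degree $n+2$. So the geometric monodromy group of $\rho$ is $S_{n+2}$.

Since $V_2$ is smooth and $\rho$ is finite, the direct image $\rho_+\cO$ is the minimal extension of its restriction to the locus over which $\rho$ is \'etale. The permutation representation of $S_{n+2}$ is the sum of the trivial representation and an irreducible one. Hence
$$\rho_+\cO=\cO_A\oplus M,$$
where $M$ is a simple module over the ring $D_A$ of differential operators on the torus $A$ over $L$.

The ring $D_A$ is generated by the coordinates, their inverses and the Euler vector fields. The module $\rho_+\cO$ is the top twisted cohomology of $V_2$ with coefficients in the polynomial ring $L[s,k]$. The coordinates act on it as shifts, and the Euler fields act as minus the exponents \cite{LS}. Thus
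$$H(V_2)=\rho_+\cO\otimes_{L[s,k]}L(s,k).$$
The summand $\cO_A$ is torsion over $L[s,k]$ and disappears. The preimage in $M$ of a shift-stable subspace is a $D_A$-submodule which spans that subspace. Since $M$ is simple, the lemma follows. $\square$

{\bf Lemma 3.3.2.} The class of $K_1\otimes K_2$ in $\cH_2$ is not zero.

{\bf Proof.} For $j\leq n+1$ put $x_j=t_j+\epsilon_j$ and $x_{n+1+j}=t_j+\epsilon_j'$. Substitute the solution (\ref{series}) for both $K_1$ and $K_2$. This defines a map, compatible with all derivatives, from $\cK_1\otimes\cK_2$ to the iterated Laurent series in $\epsilon,\epsilon'$ over $F(Y)$ multiplied by
$$\prod_{j\le n+1}(\epsilon_j\epsilon'_j)^{k_j}\prod_{i=1}^{n+2}Y(t_i)^{\gamma_i},\qquad \gamma_i=2k_i\ (i\leq n+1),\quad \gamma_{n+2}=2s-2\sum_{i\leq n+1}k_i.$$
After a constant normalization, the image of $K_1\otimes K_2$ is this factor times a power series with constant term $1$.

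Suppose that the class vanishes. Taking constant terms, we see that $\prod_iY(t_i)^{\gamma_i}[dY]$ is the differential of $\prod_iY(t_i)^{\gamma_i}$ times a rational form. This identity can be specialized to all exponents outside a hypersurface. The $\gamma_i$ are independent, so we can make them rational numbers with $\gamma_i>-1$ and $\sum\gamma_i<-n$.

The hyperplanes $Y(t_i)=0$ and the hyperplane at infinity have normal crossings in $\P^n$. The inequalities therefore say that our form is square integrable. So it is a non-zero holomorphic top form on a smooth projective model of a finite covering of $\P^n$. Such a form is not exact on any Zariski open dense subset, by the degeneration of the logarithmic Hodge spectral sequence \cite[Corollaire 3.2.13]{D}. This is a contradiction. $\square$

{\bf Proof of Theorem 3.1.1.} Proposition 3.2.1 gives $J_N\subset I_N$. The kernel of $\Psi_2$ is stable under shifts and their inverses. By Lemma 3.3.2 it is not the whole space, so by Lemma 3.3.1 it is zero. Hence $I_2=J_2$. This ideal is proper by Lemma 3.3.2. $\square$

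\section{The case of third order differential operators}

For a family of equations with $g$ accessory parameters, let $\sum_{j\geq0}P_j(\lambda)x^j$ be the solution normalized by $P_0=1$. The general construction of \cite[Section 4.3]{KO}, including Conjecture 4.3.1 there, assumes that the products $P_{i_1}\cdots P_{i_g}$ with $i_1\leq\dots\leq i_g$ form a basis of $\C[\lambda_1,\dots,\lambda_g]$. This can fail in rank three.

Put $\theta=x\frac{d}{dx}$ and, for generic $e_1,\dots,e_4$, consider the operator
\begin{equation}\label{third}
\theta(\theta-e_1)(\theta-e_2)+x(\theta^2+\lambda_1\theta+\lambda_2)+x^2(\theta-e_3)(\theta-e_4).
\end{equation}
Its only singular points are $0$ and $\infty$. The exponents at $0$ are $0,e_1,e_2$. The formal solutions at $\infty$ begin with $x^{e_3}$, $x^{e_4}$ and $x^{\mu}\exp(-x^2/2-x)$, where $\mu$ does not depend on $\lambda$. These local data determine all coefficients except $\lambda_1,\lambda_2$. So (\ref{third}) is a family of the kind considered in \cite{KO}, with $r=3$ and $g=2$.

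{\bf Proposition 4.1.} For the operator (\ref{third}), $\lambda_1$ is not a linear combination of the products $P_iP_j$.

{\bf Proof.} The recursion for the coefficients shows that $P_j$ has degree $j$, and that its leading homogeneous part is a non-zero multiple of $\prod_{m=0}^{j-1}(\lambda_2+m\lambda_1)$. Fix $d$ and consider the products with $i\leq j$ and $i+j=d$. For an integer $m\ge0$, the leading part of $P_iP_j$ vanishes on the line $\lambda_2+m\lambda_1=0$ exactly when $m<j$. So these leading parts are linearly independent.

Hence the degree of a linear combination of the products is the largest $i+j$ occurring in it. The combinations of degree at most one are therefore spanned by $1$ and $P_1$, and $P_1$ is proportional to $\lambda_2$. $\square$

\end{document}
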